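\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1\ }}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The sum of degrees in cliques below the Tur\'an number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_r(G)$ be the largest degree sum of an $r$-clique of a graph $G$,
let $\Delta_r(n,m)$ be its least value over graphs with $n$ vertices and $m$
edges, and let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an
graph. Bollob\'as and Nikiforov showed that $\Delta_r(n,m)=2rm/n+O(1)$ for
$m\ge t_r(n)$.

We settle the remaining range for every fixed $r\ge9$: if
$t_{r-1}(n)<m\le t_r(n)$, then
\[
\Delta_r(n,m)=\frac{(r^2-3r-2)n+\sqrt{16r(r-2)m-8r(r-3)n^2}}{r-2}+O(1).
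\]
For $3\le r\le8$ we prove the same formula on at least the upper $15/16$ of
this range. For $r=3$ some restriction is necessary.
\end{abstract}

\section{Introduction}

We write $G(n,m)$ for a graph with $n$ vertices and $m$ edges, $T_r(n)$ for
the $r$-partite Tur\'an graph of order $n$, and $t_r(n)$ for its size. Let
$\Delta_r(G)$ be the largest sum of the degrees of the vertices of an
$r$-clique of $G$, with $\Delta_r(G)=0$ if there is no such clique, and put
\[
\Delta_r(n,m)=\min_{G=G(n,m)}\Delta_r(G).
\]
This function is nondecreasing in $m$, and by Tur\'an's theorem it is positive
exactly when $m>t_{r-1}(n)$. In asymptotic statements $r$ is fixed and
$n\to\infty$.

After partial results of Edwards \cite{Edw77}, \cite{Edw78} and Faudree
\cite{Fau92}, Bollob\'as and Nikiforov \cite{BN05} proved the conjecture of
Bollob\'as and Erd\H{o}s that
\begin{equation}
\Delta_r(n,m)\ge\frac{2rm}{n}\qquad\text{for }m\ge t_r(n). \label{BN}
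\end{equation}
The bound is sharp to within $r$. They also showed that (\ref{BN}) holds up
to a factor $1-o(1)$ when $m=t_r(n)-o(n^2)$, and pointed out that the range
$t_{r-1}(n)<m<t_r(n)$ was open.

Most of the work on this range concerns triangles. Erd\H{o}s and Laskar
\cite{EL85} proved that $\Delta_3(n,m)\ge(1+\varepsilon)n$ for $m>n^2/4$,
some $\varepsilon>0$ and large $n$, and Fan \cite{Fan88} improved this to
$21m/(4n)$. The constructions in these papers give
$\Delta_3(n,m)\le4\sqrt{3m}-2n+O(1)$. For bounds and constructions for
general $r$, see \cite{Fau92}.

In this paper we find the sharp continuation of (\ref{BN}) below $t_r(n)$.
For $r\ge3$, set
\begin{align*}
F_r(n,m)&=\frac{(r^2-3r-2)n+\sqrt{16r(r-2)m-8r(r-3)n^2}}{r-2},\\
\theta_r&=\frac{r-2}{2(r-1)}+\frac{\max\{9-r,0\}}{4(r-1)(5r-3)^2}.
\end{align*}
We prove that, for every $n$,
\begin{equation}
\Delta_r(n,m)\ge F_r(n,m)\qquad\text{for }\theta_rn^2<m\le t_r(n),
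\label{main}
\end{equation}
and that this is sharp up to an additive constant. Together with (\ref{BN}),
this determines $\Delta_r(n,m)$ up to $O(1)$ for every $m$ when $r\ge9$. For
$r=3$ it gives $\Delta_3(n,m)=4\sqrt{3m}-2n+O(1)$ whenever
$49n^2/192<m\le n^2/3$. The short intervals that remain for $3\le r\le8$ are
discussed in Section \ref{last}.

We take an extremal weighted counterexample and apply Lagrange multipliers,
a method used for other clique problems by Motzkin and Straus \cite{MS65} and
by Nikiforov \cite{Nik11}. The multipliers define a random clique of largest
degree sum, and a new weighting in which the graph is regular. Faudree's
greedy algorithm, on which \cite{BN05} is based, is then run in the new
weighting. The main work is to bound from below what the greedy estimate
loses.

\subsection{Preliminary observations}\label{prel}

The function
\[
\psi_r(s)=\frac sr-\frac{r-2}{8r}(s-1)^2
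\]
increases for $s\le1+4/(r-2)$, and $F_r(n,m)=(r-s)n$, where $s$ is the
smaller root of $\psi_r(s)=1-2m/n^2$. It is convenient to put
\[
N=N_r(\rho)=(r-2)(3-\rho)+4,\qquad s=s_r(\rho)=1+\frac{4(1-\rho)}{N}.
\]
On the set where $N>0$, the function $s_r$ decreases from $1+4/(r-2)$ to
$-\infty$. Direct calculation gives
\begin{gather}
\psi_r'(s)=2/N,\qquad N^2\psi_r(s)=(3-\rho)N+4(1-\rho),\label{id1}\\
N\bigl(1-(r-1)\psi_r(s)\bigr)+(r-1)s-r=\rho,\label{id2}\\
N^2\bigl(1-(r-1)\psi_r(s)\bigr)=(6r-4)\rho-(r-2)(1+\rho^2).\label{id3}
\end{gather}
For $r\ge9$, let $\rho_r$ be the root in $(0,1)$ of the right-hand side of
(\ref{id3}). Then $\rho_r\ge\rho_9=1/7$. For $r\le8$, set $\rho_r=1/7$. In
both cases
\begin{equation}
\psi_r(s_r(\rho_r))=1-2\theta_r.\label{theta}
\end{equation}

The $r$-partite form of the construction in \cite{EL85}, \cite{Fan88} shows
that
\begin{equation}
\Delta_r(n,m)\le F_r(n,m)+O(1)\qquad\text{for }t_{r-1}(n)<m\le t_r(n).
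\label{upper}
\end{equation}
Indeed, choose $\rho\in[0,1]$ with $\psi_r(s_r(\rho))=1-2m/n^2$, and put
$k=n/N$. Split $n$ vertices into $r-2$ classes of size $(3-\rho)k+O(1)$ and
two classes of size $\lfloor2k\rfloor$. Join the last two classes by a
regular bipartite graph of degree $\lceil2\rho k\rceil+C$, and join all other
pairs of classes completely. By (\ref{id1}), there are at least $m$ edges if
$C=C(r)$ is large, and every $r$-clique has degree sum $(r-s)n+O(1)$. If the
required degree exceeds $\lfloor2k\rfloor$, then $\rho=1-O(1/n)$ and we use
$T_r(n)$ instead.

\section{An extremal weighted graph}\label{extr}

A \emph{weighted graph} consists of a finite set $V$, positive weights
$w(y)$, $y\in V$, and a symmetric function $h:V^2\to[0,1]$, which measures
\emph{non}-adjacency. Put
\[
a(y)=\sum_{u\in V}h(y,u)w(u),\qquad \bar a=\sum_{y\in V}w(y)a(y).
\]
The \emph{support} is the graph, possibly with loops, whose edges are the
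pairs with $h<1$.

In a graph with loops, a \emph{$k$-clique} is a list of $k$ pairwise adjacent
vertices; thus a vertex with a loop may be repeated. We use set notation for
lists, regarding different entries as different elements. For a function
$\varphi$ on $V$ we write $\varphi(U)=\sum_{y\in U}\varphi(y)$, and we use
$h(U,U')$ in the same way.

\begin{theorem}\label{W}
Let $r\ge3$ and $1\le s\le s_r(\rho_r)$. If a weighted graph has $w(V)=1$,
and $a(R)\ge s$ for every $r$-clique $R$ of its support, then
$\bar a\ge\psi_r(s)$.
\end{theorem}

The case $r\le8$ will be deduced from the case $r=9$. Throughout this section
and the next, we assume that $r\ge9$ and that Theorem \ref{W} fails.

Maximize $\psi_r(s)-\bar a$ over all $s\in[0,s_r(\rho_r)]$ and all weighted
graphs that satisfy the hypothesis with this $s$ and have at most as many
vertices as a fixed counterexample. The maximum is attained, since the
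hypothesis survives passing to a limit and deleting vertices of weight zero.
Choose a maximizer with the fewest vertices. Then $s>0$, and by
(\ref{theta}),
\begin{equation}
\bar a<\psi_r(s)\le1/(r-1).\label{counter}
\end{equation}
Add to the support a maximal set of edges and loops, each incident with a
vertex at which $a$ is largest, subject to keeping $a(R)\ge s$ for all
$r$-cliques $R$. Call the resulting graph $H$; the function $h$ is not
changed. From now on, adjacency and cliques refer to $H$. Note that $h=1$ on
non-adjacent pairs.

\begin{lemma}\label{KKT}
There exist a random $r$-clique $T$, a function $z\ge0$ on $V$, and numbers
$\gamma,\xi,\eta$ with the following properties. Here $\mu(y)$ is the expected
number of occurrences of $y$ in $T$, and
\[
e_T(y)=h(y,T)-1,\qquad x(y)=\E e_T(y).
\]

\emph{(i)} $x$ is a strictly increasing affine function of $a$. Every
$r$-clique $R$ has $x(R)\ge\xi$, and always $x(T)=\xi$.

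\emph{(ii)} $\sum_uh(y,u)z(u)=\gamma$ for every $y$. Moreover,
\[
z(V)=r\gamma-\eta,\qquad\sum_yz(y)x(y)=\eta,\qquad\gamma-\eta\ge1/7.
\]

\emph{(iii)} $z+\mu>0$, and $\phi=\mu/(z+\mu)$ satisfies
$\phi(y)+\phi(u)\le1$ if $h(y,u)<1$, and $\phi(y)+\phi(u)\ge1$ if $y,u$ are
adjacent and $h(y,u)>0$.

\emph{(iv)}
$\displaystyle\gamma\xi-\eta>\frac{\xi\eta}{2}+\frac{r-2}{8r}(\eta-\xi)^2$.
\end{lemma}

\begin{proof}
Keep $H$ fixed and vary $w$, $s$ and the values of $h$ on the edges of $H$,
subject to $w(V)=1$, $0\le h\le1$, $s\le s_r(\rho_r)$, and $a(R)\ge s$ for the
$r$-cliques $R$ of $H$. We are at a local maximum of $\psi_r(s)-\bar a$.
Decreasing $s$ makes all the nonlinear constraints strict to first order, so
the Karush--Kuhn--Tucker conditions apply. Let $2\nu_R\ge0$ be the multiplier
of $a(R)\ge s$; it vanishes unless $a(R)=s$. Put $p=\sum_R\nu_R$ and
$q(y)=\sum_{R\ni y}\nu_R$, counting repetitions. Write $s=s_r(\rho)$ and
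$N=N_r(\rho)$, where $\rho\ge1/7$.

Differentiation in $s$ gives $p\le\psi_r'(s)/2=1/N$. Differentiation in $w$
shows that $\sum_uh(y,u)(w-q)(u)$ does not depend on $y$. The derivative of
the Lagrangian in $h(y,u)$ is a positive multiple of
$q(y)/w(y)+q(u)/w(u)-1$, so $\phi=q/w$ satisfies the inequalities in (iii).

In particular, if $h(y,u)<1$, then $w-q$ is nonnegative at $y$ and $u$ and
positive at one of them. Such a pair exists by (\ref{counter}). Hence
$\sum_u(1-h(y,u))(w-q)(u)$ is positive for some $y$, and so for all $y$.
Thus every vertex lies in such a pair, and $w\ge q$.

If $p=0$, then $a$ is constant and equal to $\bar a<1/(r-1)$. Then any $r-1$
vertices have a common neighbour, so there is an $r$-clique, and
$\bar a\ge s/r\ge\psi_r(s)$, contradicting (\ref{counter}). Hence $p>0$.

Let $T=R$ with probability $\nu_R/p$, so that $\mu=q/p$, and set $z=(w-q)/p$.
This gives (iii). Define $\gamma$ and $\eta$ by the first two equations in
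(ii); the third follows from the symmetry of $h$. Since $a=p(\gamma+1+x)$,
part (i) holds with $\xi=s/p-r(\gamma+1)$. Also
$\bar a=p\sum_y(z+\mu)(y)a(y)=p(\gamma+s)$ and $z(V)=1/p-r$. Therefore, by
(\ref{counter}) and (\ref{id2}),
\[
\gamma-\eta=z(V)-(r-1)\gamma=\frac{1-(r-1)\bar a}{p}+(r-1)s-r\ge\rho\ge\frac17.
\]
Finally, substituting $1/p=r(\gamma+1)-\eta$ and $s/p=r(\gamma+1)+\xi$, we get
\[
0<\frac{\psi_r(s)-\bar a}{p^2}
=\gamma\xi-\eta-\frac{\xi\eta}{r}-\frac{r-2}{8r}(\xi+\eta)^2,
\]
which is (iv).
\end{proof}

The possible values of $T$ will be called \emph{tight} cliques. By (ii), the
non-neighbours of any $r-1$ vertices have total $z$-weight at most
$(r-1)\gamma<z(V)$. Hence every smaller clique extends to an $r$-clique. By
(i), a vertex $y$ adjacent to all entries of a tight clique $T$ satisfies
$x(y)\ge\max_Tx$. For every other vertex, $e_T(y)\ge0$.

\begin{lemma}\label{apex}
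\emph{(i)} $\xi>0$ and $x\ge0$.

\emph{(ii)} $x$ attains its maximum at a unique vertex $c$. This vertex is
adjacent to all vertices, itself included, and $x(c)>\xi/2$.

\emph{(iii)} $\mu(c)>0$, and $\lambda_0=z(c)/\mu(c)$ satisfies
$\lambda_0\le1$ and $z\ge\lambda_0\mu$.
\end{lemma}

\begin{proof}
As in \cite{Fau92} and \cite{BN05}, choose $v_1,\dots,v_r$ greedily, with
$v_i$ minimizing $x$ among the common neighbours of its predecessors. The
numbers $x_i=x(v_i)$ are nondecreasing. By considering the first $v_i$, if
any, that is not adjacent to $y$, we see that
\[
x(y)\ge x_r-\sum_{i<r}h(v_i,y)(x_r-x_i)\qquad(y\in V).
\]
Multiplying by $z(y)$ and summing, we obtain $\eta\ge\gamma\xi-\eta x_r$. So
Lemma \ref{KKT}(iv) gives
\begin{equation}
\eta(x_r-\xi/2)>0.\label{greedy}
\end{equation}

\emph{Proof of (i).} If $\xi\le0$, then $x_r\ge\xi/r\ge\xi/2$, so $\eta>0$.
But then $\xi(\gamma-\eta/2)-\eta<0$, contrary to Lemma \ref{KKT}(iv). Thus
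$\xi>0$. If $y$ is adjacent to all entries of some tight clique, then
$x(y)\ge\xi/r$; otherwise $x(y)=\E e_T(y)\ge0$.

\emph{Proof of (ii).} Now $\eta=\sum_yz(y)x(y)\ge0$, so (\ref{greedy}) gives
$\max x>\xi/2$. Join every vertex maximizing $x$ to all vertices. From any
resulting $r$-clique we may delete the maximizing entries and extend the rest
to an $r$-clique of $H$, without increasing the sum of $a$. By the maximality
of $H$, all these edges were already present.

If there were two maximizing vertices, we could merge them, adding their
weights and taking weighted averages of $h$. This preserves $a$, $\bar a$ and
the hypothesis of the theorem, and contradicts the minimality of $|V|$.

\emph{Proof of (iii).} Suppose that $\phi(y)>\phi(c)$. Whenever $h(y,u)<1$,
Lemma \ref{KKT}(iii) gives $\phi(c)+\phi(u)<1$, and so $h(c,u)=0$. Hence
$a(c)\le a(y)$, contradicting (ii). Thus $c$ maximizes $\phi$. If
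$\phi(c)<1/2$, then $h(c,u)=0$ for all $u$, so $x(c)=-1$, which is false.
These two facts give (iii).
\end{proof}

\section{The loss of a clique}\label{loss}

In this section we measure every tight clique against one fixed
$(r-1)$-clique. Set
\begin{gather*}
M=x(c),\qquad X=\xi-M,\qquad Y=1-X,\qquad\sigma=M-X>0,\\
\beta=\mu(c),\qquad g(y)=h(c,y).
\end{gather*}
Since $2M>\xi$, the vertex $c$ occurs at most once in a tight clique, and
$\beta$ is the probability that $c\in T$. Every $(r-1)$-clique has $x$-sum at
least $X$, with equality for $T-c$ when $c\in T$. Among the $(r-1)$-cliques
with $x$-sum $X$, choose $S$ with $g(S)$ largest. Its only common neighbour
is $c$, so
\begin{equation}
h(S,y)\ge1\qquad(y\ne c).\label{dom}
\end{equation}
The function $z-\lambda_0\mu$ is nonnegative and vanishes at $c$. Hence
\[
0\le\sum_y(z-\lambda_0\mu)(y)\,(h(S,y)-1)=\lambda_0Y-(\gamma-\eta).
\]
Putting $\lambda=1/(7Y)$, we conclude that
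\begin{equation}
Y\ge1/7,\qquad0<\lambda\le1,\qquad z\ge\lambda\mu.\label{lam}
\end{equation}
By (\ref{dom}), $e_T(S)\ge1$ if $c\notin T$, and $e_T(S)\ge g(S)$ if $c\in T$.
Taking expectations, we get
\begin{equation}
X\ge1-\beta+\beta g(S),\qquad\text{that is,}\qquad g(S)\le1-Y/\beta.
\label{cap}
\end{equation}

Put $f(y)=M-x(y)\ge0$. Define the \emph{loss} $\ell$ and the \emph{reduced
loss} $\ell_0$ by
\begin{align*}
\ell(y)&=\sum_{v\in S}h(v,y)f(v)-f(y),\\
\ell_0(y)&=\sum_{v\in S}h(v,y)(X-x(v))-(X-x(y))=\ell(y)-\sigma(h(S,y)-1).
\end{align*}
Clearly $\ell(c)\ge0$. For $y\ne c$ we have $\ell(y)\ge\ell_0(y)\ge0$. Indeed,
if $v$ is the only non-neighbour of $y$ in $S$, then $S-v+y$ is a clique, so
$x(y)\ge x(v)$. If there are two non-neighbours, then their terms in
$\ell_0(y)$ add up to at least $X$.

Since $f(S)=rM-\xi$, parts (ii) and (iv) of Lemma \ref{KKT} give
\[
\sum_yz(y)\ell(y)=M\eta-(\gamma\xi-\eta)
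<\frac{\sigma\eta}{2}-\frac{r-2}{8r}(\eta-\xi)^2.
\]
Maximizing the right-hand side over $\eta$ and using $\xi=2M-\sigma$, we find
that
\begin{equation}
\sum_yz(y)\ell(y)<\sigma\Bigl(M+\frac{\sigma}{r-2}\Bigr).\label{up}
\end{equation}

To bound the same sum from below, define, for a tight clique $T$,
\[
\pi(T)=\min\Bigl\{\ell(T),\ 2\min_{y\in T}\ell(T-y)\Bigr\}\quad\text{if }
c\notin T,\qquad\pi(T)=0\quad\text{if }c\in T.
\]
We claim that
\begin{equation}
\sum_yz(y)\ell(y)\ge\E\sum_{y\in T}\frac{z(y)}{\mu(y)}\ell(y)
\ge\lambda\,\E\ell(T)+(1-\lambda)\,\E\pi(T).\label{low}
\end{equation}
The second inequality holds clique by clique. This is clear if $c\in T$, by
(\ref{lam}), or if all the ratios $z/\mu$ on $T$ are at least $1$. Otherwise
some $y\in T$ has ratio $\tau\in[\lambda,1)$. Edges of $H$ that avoid $c$
belong to the support, so by Lemma \ref{KKT}(iii) the other ratios are at
least $1/\tau\ge2-\tau$. The inner sum is then at least
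\[
\tau\ell(T)+2(1-\tau)\ell(T-y)\ge\lambda\ell(T)+(1-\lambda)\pi(T).
\]

The rest of the section provides lower bounds for $\E\ell(T)$ and $\E\pi(T)$.

\subsection{Deficient sets}

For a clique $U$ avoiding $c$, let $\partial U$ be the set of entries of $S$
with a non-neighbour in $U$. Call $U$ \emph{deficient} if $|\partial U|<|U|$.
In that case $U\cup(S\setminus\partial U)$ is a clique with at least $r$
entries, so
\begin{equation}
x(U)\ge M+x(\partial U).\label{def}
\end{equation}
Since $\xi<2M$, \emph{no tight clique avoiding $c$ contains two disjoint
deficient sets}.

Call $U$ a \emph{circuit} if $|U|=|\partial U|+1$ and every entry of
$\partial U$ has at least two non-neighbours in $U$. Every minimal deficient
set is a circuit, and every circuit has at least two entries. For a circuit,
(\ref{def}) reads $f(U)\le f(\partial U)$. Hence
\begin{gather}
\ell(U)\ge2f(\partial U)-f(U)\ge f(U),\label{circ1}\\
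\ell_0(U)\ge\sigma+\sum_{u\in\partial U}(X-x(u))\ge f(v)
\qquad(v\in\partial U).\label{circ2}
\end{gather}

Let $T$ be a tight clique avoiding $c$, and consider the bipartite graph of
non-adjacent pairs between $T$ and $S$. Call a nonempty $U\subset T$
\emph{connected} if $U\cup\partial U$ spans a connected subgraph of it. The
maximal connected subsets of a set are its \emph{components}. Put
\[
\kappa(U)=\sum_{y\in U}(2-|\partial y|).
\]
Counting edges, we see that a connected set satisfies
\begin{equation}
\kappa(U)\le|U|-|\partial U|+1,\label{kappa}
\end{equation}
so it is deficient if $\kappa(U)\ge2$. As $|T|>|S|$, exactly one component
$T_1$ of $T$ is deficient. We call $T$ \emph{branched} if $\kappa(T_1)\ge3$.
Set $b(T)=1$ if $T$ is branched, and $b(T)=0$ for all other tight cliques,
including those that contain $c$. Finally, put $d(T)=\min_Tf$.

\begin{lemma}\label{struct}
Let $T$ be a tight clique avoiding $c$.

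\emph{(i)} $\pi(T)\ge2d(T)$.

\emph{(ii)} If $T$ is branched, then $\kappa(T_1)=3$, $\sigma\le X$, and
\[
\ell_0(T)\ge M+\sigma+x(T\setminus T_1).
\]
Moreover, $\pi(T)\ge\sigma+\ell(U)$ for some circuit $U\subset T$.
\end{lemma}

\begin{proof}
\emph{Proof of (i).} As $T$ contains a circuit, (\ref{circ1}) gives
$\ell(T)\ge2d(T)$. The same bound holds for $\ell(T-y)$ if $T-y$ is deficient.
Otherwise $\partial(T-y)=S$, and since $f(T)=f(S)$,
\[
\ell(T-y)\ge f(S)-f(T-y)=f(y)\ge d(T).
\]

\emph{Proof of (ii).} Let $W\subset T_1$ be a minimal connected set with
$\kappa(W)\ge\kappa(T_1)$. For $y\in W$, let $U_1,\dots,U_j$ be the components
of $W-y$. Then $j\le|\partial y|$ and
\[
\sum_{i=1}^j(\kappa(U_i)-1)=\kappa(W)-2+|\partial y|-j.
\]
At most one $U_i$ is deficient, so at most one term on the left is positive.
If $j<|\partial y|$, then some $U_i$ has $\kappa(U_i)\ge\kappa(W)$, contrary
to minimality. Hence $j=|\partial y|$ for every $y\in W$. It follows that
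$W\cup\partial W$ spans a tree in which each entry of $\partial W$ has degree
at least $2$, and so
\[
\kappa(W)=2+\sum_{v\in\partial W}(\deg v-2).
\]

Some $v\in\partial W$ therefore has degree at least $3$. Let
$W_1,W_2,\dots\subset W$ be the parts of $W$ in the branches of the tree at
$v$. Then
\[
|W_i|-|\partial W_i|=\sum_{u\in\partial W_i-v}(\deg u-2)\ge0,
\]
so the union of any two of the $W_i$ is deficient. As there are no two
disjoint deficient sets, $\deg v=3$ and no $W_i$ is itself deficient.
Consequently $\kappa(W)=\kappa(T_1)=3$, and the three sets $W_i\cup W_j$ are
circuits.

Adding (\ref{def}) over these circuits gives $x(W)\ge\frac32(M+x(v))$. Adding
(\ref{circ2}) then gives
\[
\ell_0(T)\ge\tfrac32f(v)\ge3M-x(W)=M+\sigma+x(T\setminus W).
\]
Also $\frac32M\le\xi$, which means that $\sigma\le X$. Hence
$f(v)\ge\frac23(M+\sigma)\ge2\sigma$. Let $U$ be the one of the three circuits
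with least loss. Each $T-y$ contains one of the three, so
$\pi(T)\ge\frac32\ell(U)\ge\ell(U)+f(v)/2\ge\ell(U)+\sigma$.
\end{proof}

\subsection{The expected loss}

Set
\[
\alpha=\E b(T),\qquad K=\min\{2\beta,\ 0.82X\},\qquad
\omega=\min\{3/4,\ 7X/6\}.
\]

\begin{lemma}\label{L}
\emph{(i)} $\sigma\le\alpha+(1-\beta)(1-Y/\beta)$ and $\sigma\le X$.

\emph{(ii)} $\sigma(X+K+\alpha)\le\E\ell(T)\le XM$.
\end{lemma}

\begin{proof}
\emph{Proof of (i).} We have $\sigma=\E(e_T(c)-e_T(S))$. If $c\in T$, then
\[
e_T(c)\le g(T-c)\le g(S)\le e_T(S).
\]
Suppose that $c\notin T$. Let $T_0$ be the union of the components $U$ of $T$
with $|U|=|\partial U|$, and put $S_T=\partial T_0$. Exchanging $T_0$ and
$S_T$ turns $S$ and $T$ into cliques of the same sizes as before. Hence
$x(T_0)=x(S_T)$, and then $g(T_0)\le g(S_T)$ by the choice of $S$. Now
\[
e_T(c)-e_T(S)\le\sum_{y\in T}\bigl(g(y)+1-|\partial y|\bigr)-2.
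\]
The entries of $T_0$ contribute at most $g(T_0)$ to the sum. Those of $T_1$
contribute at most $\kappa(T_1)\le2+b(T)$. Every other component contributes
at most $0$, by (\ref{kappa}). Therefore
\begin{equation}
\sigma\le\E\bigl[(g(S_T)+b(T))\mathbf 1_{c\notin T}\bigr].\label{depth}
\end{equation}
In particular $\beta<1$. The first inequality in (i) follows from
(\ref{depth}) and (\ref{cap}). If $\alpha=0$, it gives
$\sigma\le1-\beta\le X$. If $\alpha>0$, then $\sigma\le X$ by Lemma
\ref{struct}.

\emph{Proof of (ii).} The upper bound holds because
$\E\ell(T)=\sum_{v\in S}x(v)f(v)$. For the lower bound, put
\[
P=\frac{\beta}{1-\beta}\sum_{v\in S}g(v)(X-x(v))
=\frac{\beta}{1-\beta}(\ell_0(c)-\sigma).
\]
Then
\[
\E\ell(T)=\sigma X+\E(\ell_0(T)-\sigma)
\ge\sigma X+\E\bigl[(\ell_0(T)-\sigma+P)\mathbf 1_{c\notin T}\bigr].
\]
By (\ref{depth}), it suffices to show that every tight $T$ avoiding $c$
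satisfies
\begin{equation}
\ell_0(T)-\sigma+P\ge Kg(S_T)+(K+\sigma)b(T).\label{each}
\end{equation}

Let $Q\subset S$ and $q=\beta g(Q)$. By (\ref{cap}), $g(Q)\le1$ and
$0<1-\beta\le X-q$. Hence $P\ge q(X-x(Q))/(X-q)$, and so
\begin{equation}
x(Q)+P\ge
\begin{cases}
X&\text{if }q\ge X/2,\\[1mm]
\dfrac{qX+(X-2q)x(Q)}{X-q}&\text{if }q<X/2.
\end{cases}\label{P}
\end{equation}
Note also that $\min\{X,2q\}\ge Kg(Q)$.

Suppose first that $T$ is branched, and take $Q=S_T$. By Lemma \ref{struct},
$\ell_0(T)-\sigma\ge\sigma+X+x(Q)$. By the AM--GM inequality,
\[
\frac{qX}{X-q}\ge2q-(3-2\sqrt2)X\ge2q-0.18X.
\]
So (\ref{P}) shows that the left-hand side of (\ref{each}) is at least
$\sigma+0.82X+\min\{X,2q\}$, as required.

If $T$ is not branched, take a circuit $U\subset T_1$ and $v\in\partial U$,
and let $Q=S-v\supset S_T$. By (\ref{circ2}), $\ell_0(T)-\sigma\ge x(Q)$. We
shall show that $x(Q)\ge\min\{X/2,q\}$. Then (\ref{P}) gives
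$x(Q)+P\ge\min\{X,2q\}$, and (\ref{each}) follows.

So assume that $x(Q)<X/2$; then $x(Q)<\xi/3$. Let $T'$ be any tight clique.
Any two entries of $T'$ that are common neighbours of $Q$ have $x$-sum at
least $\xi-x(Q)>2\xi/3$. Hence $T'$ has at most two such entries, and
$e_{T'}(Q)\ge0$. If $c\in T'$, then $T'-c$ has at most one such entry, since
$x(T'-c)<\xi/2$, and so $e_{T'}(Q)\ge g(Q)$. Taking expectations gives
$x(Q)\ge q$.
\end{proof}

\begin{lemma}\label{Pi}
$\E\pi(T)\ge\sigma(\omega+\alpha)$.
\end{lemma}

\begin{proof}
Put $\pi_0(T)=\pi(T)-\sigma b(T)$ and $\Pi=\E\pi_0(T)$. By Lemma \ref{struct}
and (\ref{circ1}), $\pi_0(T)\ge2d(T)$; both sides vanish if $c\in T$. We have
to show that $\Pi\ge\omega\sigma$. In part \emph{(a)} we compare two
independent tight cliques and obtain $\Pi\ge\sigma$ up to an error caused by
ties. In part \emph{(b)} we bound this error.

\emph{(a)} In each tight clique $T$ select an entry $y_T$ maximizing $x$, as
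follows. If there are several maximizing entries, fix two of them with the
largest losses, let $y_T$ be one of these two chosen uniformly at random, and
let $T^*$ be $T$ with both removed. Let $(T',y_{T'})$ be an independent copy
of $(T,y_T)$, and put
\[
D(T,T')=e_{T'}(T-y_T)-e_{T'}(y_T).
\]
Then $\E D(T,T')=\E(\xi-2x(y_T))=2\E d(T)-\sigma\le\Pi-\sigma$, and
\[
\tfrac12\bigl(D(T,T')+D(T',T)\bigr)
=h(T-y_T,T'-y_{T'})-(r-1)+1-h(y_T,y_{T'}).
\]
If the last expression is negative, then each of $T-y_T$ and $T'-y_{T'}$
contains a common neighbour of the other. These two common neighbours have
$x$-values at least $x(y_{T'})$ and $x(y_T)$, respectively. Hence $x$ has the
same maximum on $T$ and $T'$, and attains it at least twice on each. Call a
pair with this last property \emph{tied}.

For a tied pair, the mean of $D(T,T')$ over the choice of $y_T$ is
$e_{T'}(T^*)$. This is at least $-J(T,T')$, where $J(T,T')$ is the number of
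entries of $T^*$ adjacent to all entries of $T'$. Setting $J=0$ for the other
pairs, we obtain
\begin{equation}
\sigma\le\Pi+\E J(T,T').\label{J}
\end{equation}

\emph{(b)} Fix $t>0$ and consider the tight cliques on which $x$ has maximum
$t$. Put $k=\lfloor\xi/t\rfloor$ and $d=M-t$. Each entry counted by $J$ has
$x$-value $t$, so $J\le\max\{k-2,0\}$. We may thus assume that $k\ge3$; in
particular $t<M$. Put $j=(k+1)/2$. A circuit $U$ on which $x\le t$ has
$|U|\ge M/t>k/2$ by (\ref{def}). Hence $|U|\ge j$, and by (\ref{circ1}),
\begin{equation}
\ell(U)\ge jd.\label{flat}
\end{equation}

Call $T$ \emph{thin} if $\pi_0(T)<jd$. By (\ref{flat}) and Lemma
\ref{struct}(ii), a thin clique is not branched and has $\ell(T)\ge jd$. So it
has an entry $y$ with $\ell(T-y)<jd/2$.

We claim that $J(T,T')=0$ if both $T$ and $T'$ are thin. Let $y\in T$ and
$y'\in T'$ be entries as above, and suppose that $u\in T^*$ is counted by
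$J$. One of the two fixed entries of $T$ lies in $T-y$, and its loss is at
least $\ell(u)$. So $\ell(u)<jd/2$. Then $T'-y'+u$ is an $r$-clique of loss
less than $jd$ on which $x\le t$. It contains a circuit, contradicting
(\ref{flat}).

Let $p_1$ and $p_2$ be the probabilities that $T$ has maximum $t$ and is,
respectively, not thin and thin. The contribution of $t$ to $\E J$ is at most
$(k-2)p_1(p_1+2p_2)$. Its contribution $\Pi_t$ to $\Pi$ is at least
$d(jp_1+2p_2)$, so
\[
\Pi_t^2\ge4d^2(j-1)p_1(p_1+2p_2)=2(k-1)d^2p_1(p_1+2p_2).
\]
Furthermore,
\[
d^2\ge\Bigl(M-\frac{\xi}{k}\Bigr)^2
=\frac{((k-2)X+(k-1)\sigma)^2}{k^2}\ge\frac{4(k-1)(k-2)X\sigma}{k^2}.
\]
Hence the contribution of $t$ to $\E J$ is at most
\[
\frac{k^2\,\Pi_t^2}{8(k-1)^2X\sigma}\le\frac{9\,\Pi_t^2}{32X\sigma}.
\]
Summing over $t$ and using (\ref{J}), we get
\[
1\le\frac{\Pi}{\sigma}\Bigl(1+\frac{9}{32X}\cdot\frac{\Pi}{\sigma}\Bigr).
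\]
Since $\omega(1+9\omega/(32X))\le\frac34(1+\frac{21}{64})<1$, it follows that
$\Pi\ge\omega\sigma$.
\end{proof}

\section{Degree sums in cliques}\label{deg}

We now combine the estimates of Section \ref{loss}, and then return to
ordinary graphs.

\medskip
\begin{proof}[Proof of Theorem \ref{W}]
Part \emph{(a)} treats $r\ge9$, and part \emph{(b)} treats $r\le8$.

\emph{(a)} Suppose that the theorem fails for some $r\ge9$, and keep the
notation of Sections \ref{extr} and \ref{loss}. By (\ref{up}), (\ref{low}) and
Lemmas \ref{L} and \ref{Pi},
\[
\alpha+\lambda(X+K)+(1-\lambda)\omega<M+\sigma/7.
\]
Lemma \ref{L}(i) gives $M=X+\sigma\le\alpha+2-\beta-Y/\beta$. Therefore
\begin{equation}
\Phi:=\lambda(X+K)+(1-\lambda)\omega+\beta+\frac{Y}{\beta}-2<\frac{\sigma}{7}.
\label{Phi}
\end{equation}
Recall that $X+Y=1$, $\lambda=1/(7Y)$, $\sigma\le X$, and, by (\ref{lam}) and
(\ref{cap}), $1/7\le Y\le\beta$. We show that (\ref{Phi}) is impossible.

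Suppose first that $K=2\beta$. Then $2Y\le0.82X$, so $Y<0.3$ and
$\omega=3/4$. Thus
\[
\Phi=\frac{1}{28Y}+(1+2\lambda)\beta+\frac{Y}{\beta}-\frac{39}{28}
\ge\frac{1}{28Y}+2\sqrt{Y+\frac27}-\frac{39}{28}.
\]
We have $2\sqrt{Y+2/7}\ge1.1+1.4Y$ at both ends of $[1/7,0.3]$, and hence, by
concavity, throughout this interval. So
$\Phi\ge2\sqrt{0.05}+1.1-39/28>0.15$, contradicting (\ref{Phi}).

Now let $K=0.82X$. By Lemma \ref{L}(i),
$\sigma-\alpha\le(1-\sqrt Y)^2\le X/2$. By Lemma \ref{L}(ii),
$\sigma(K+\alpha)\le X^2$. Hence $\sigma(\sigma+0.32X)\le X^2$, which implies
$\sigma\le7X/8$. So it suffices to show that $\Phi\ge X/8$. We use
$\beta+Y/\beta\ge2\sqrt Y$.

If $\omega=3/4$, then $Y\ge\sqrt Y-1/4$ and the AM--GM inequality give
\begin{align*}
\Phi-\frac X8&\ge\frac{1.07}{7Y}+2\sqrt Y+\frac Y8-1.635
\ge\frac{1.07}{7Y}+\frac{17}{8}\sqrt Y-1.66625\\
&\ge3\Bigl(\frac{1.07}{7}\cdot\frac{289}{256}\Bigr)^{1/3}-1.66625
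>3\cdot0.556-1.66625>0.
\end{align*}
If $\omega=7X/6$, then $Y\ge5/14$, so $\sqrt Y>0.59$. Using
$Y(1-\sqrt Y)\le4/27$, we obtain
\begin{align*}
\frac{\Phi}{X}&\ge\frac76+\frac{7}{75Y}-\frac{2}{1+\sqrt Y}
=\frac16+\frac1Y\Bigl(\frac{7}{75}-\frac{Y(1-\sqrt Y)}{1+\sqrt Y}\Bigr)\\
&\ge\frac16+\frac1Y\Bigl(\frac7{75}-\frac{4}{27\cdot1.59}\Bigr)>\frac16.
\end{align*}
This proves the theorem for $r\ge9$.

\emph{(b)} For $r\le8$ we use downward induction. Write $s=s_r(\rho)$ with
$1/7\le\rho\le1$, and rescale the weights so that $w(V)=N_r(\rho)$. By
(\ref{id1}), the theorem now says that if
\[
a(R)\ge N_r(\rho)+4(1-\rho)=r(3-\rho)+2(1-\rho)
\]
for all $r$-cliques $R$ of the support, then
\begin{equation}
\bar a\ge(3-\rho)N_r(\rho)+4(1-\rho).\label{scaled}
\end{equation}
Add a vertex $u$ of weight $3-\rho$, with $h(u,u)=1$ and $h(u,y)=0$ for
$y\ne u$. The total weight becomes $N_{r+1}(\rho)$, the old values of $a$ are
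unchanged, and $a(u)=3-\rho$. Every $(r+1)$-clique consists of an old
$r$-clique and an entry with $a\ge3-\rho$: take $u$ if it is present, and an
entry maximizing $a$ otherwise. So the new weighted graph satisfies the
hypothesis for $r+1$. In passing from $r$ to $r+1$, both sides of
(\ref{scaled}) increase by $(3-\rho)^2$, and the result follows.
\end{proof}

\begin{theorem}\label{G}
Let $r\ge3$ and $\theta_rn^2<m\le t_r(n)$. Then every graph $G=G(n,m)$ has an
$r$-clique whose degree sum is at least $F_r(n,m)$.
\end{theorem}

\begin{proof}
Give every vertex weight $1/n$. Let $h=0$ on the edges of $G$ and $h=1$ on all
other pairs, including the diagonal. A vertex $y$ has degree $(1-a(y))n$, and
$\bar a=1-2m/n^2$. By (\ref{theta}), $\bar a=\psi_r(s)$ for some $s$ with
$1\le s<s_r(\rho_r)$.

Suppose that no $r$-clique $R$ has $a(R)\le s$. Then Theorem \ref{W} applies
with some $s'>s$ and gives $\bar a\ge\psi_r(s')>\bar a$, a contradiction. So
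some $r$-clique has degree sum at least $(r-s)n=F_r(n,m)$.
\end{proof}

\begin{corollary}\label{cor}
We have
\[
\Delta_r(n,m)=F_r(n,m)+O(1)
\]
if $r\ge9$ and $t_{r-1}(n)<m\le t_r(n)$, and also if $3\le r\le8$ and
$\theta_rn^2<m\le t_r(n)$.
\end{corollary}

\begin{proof}
By (\ref{upper}) and Theorem \ref{G}, it remains to prove the lower bound when
$r\ge9$ and $t_{r-1}(n)<m\le\theta_rn^2$. In this case $m=\theta_rn^2+O(1)$.
The maximum degree of a graph $G(n,m)$ is at least that of $T_{r-1}(n)$, which
equals $t_{r-1}(n+1)-t_{r-1}(n)$. So adding a non-adjacent twin of a vertex
of maximum degree keeps the size above the Tur\'an number, and it increases
$\Delta_r$ by at most $r$. After fewer than $r$ such steps the order $n'$ is
divisible by $r-1$, and there are at least $\theta_rn'^2+1$ edges. Now apply
Theorem \ref{G}, noting that $F_r(n',\theta_rn'^2+1)=F_r(n,m)+O(1)$.
\end{proof}

\section{The function $\Delta_r(n,m)$ as $m$ approaches $t_{r-1}(n)$}
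\label{last}

For $3\le r\le8$, Corollary \ref{cor} omits the bottom of the interval
$(t_{r-1}(n),t_r(n)]$. The omitted proportion tends to
$r(9-r)/(2(5r-3)^2)$, which is $1/16$ for $r=3$ and less than $0.035$ for
$r\ge4$. We expect the formula to hold on the whole interval for
$4\le r\le8$ as well, but we have not proved this.

For $r=3$ the formula fails near $m=n^2/4$. Finding
$\Delta_3(n,\lfloor n^2/4\rfloor+1)$ is Problem 1033 in \cite{Blo}. As we
recall it, a construction with degree sums about $1.46388n$ was announced in
the discussion of that problem, so we claim no novelty for the following
example.

Let $n$ be divisible by a suitable constant, and take classes
$V_1,V_2,V_3,V_4$ of sizes $0.427n$, $0.25n$, $0.073n$, $0.25n$. Join $V_1$
completely to $V_2\cup V_4$, and $V_2$ completely to $V_3$. Put a biregular
graph of density $0.428$ between $V_1$ and $V_3$, and a regular bipartite graph
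of degree $0.0393n$ inside $V_4$. There are more than $0.250003n^2$ edges.
Every triangle is of type $V_1V_2V_3$ or $V_1V_4V_4$, with degree sum
$1.464n$ or $1.463844n$, respectively. On the other hand,
$F_3(n,m)>2(\sqrt3-1)n>1.4641n$ for all $m>n^2/4$. Thus
$\theta_3=49/192$ cannot be replaced by $1/4$ in (\ref{main}).

\end{document}
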